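\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\let\phi\varphi
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Hess}{\mathrm{Hess}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\lip}{lip}

\begin{document}
\title{Isometric immersions of $\RCD$ spaces\\ via the reverse Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short direct proof of Honda's theorem that a regular isometric immersion of an open subset of an $\RCD(K,N)$ space into a Euclidean space is locally bi-Lipschitz with constants close to one, and that its domain is a locally Reifenberg flat manifold. The components of the immersion almost attain equality in the reverse Poincar\'e inequality for the heat flow, and this forces the heat kernel to be almost Gaussian in these components. The argument needs no blow-up, Hessian, splitting theorem or Reifenberg theorem. As an application we reprove the non-smooth Takahashi theorem by computing the reference measure.
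\end{abstract}

\tableofcontents

\section{Introduction}
By the inverse function theorem, a smooth isometric immersion of a Riemannian manifold into $\R^k$ embeds small balls and almost preserves their distances. On a metric measure space, the equation of an isometric immersion holds only almost everywhere, and no charts are given. Honda proved in \cite{Honda} that the conclusion survives on $\RCD(K,N)$ spaces if the immersion has bounded Laplacian. The purpose of this paper is to derive his theorem from basic estimates for the heat flow.

\subsection{Isometric immersions of non-smooth spaces}
Throughout, $(X,\dist,\meas)$ is an $\RCD(K,N)$ space with $N<\infty$ which is not a point. We write $n$ for its essential dimension and $g_X$ for its Riemannian metric. Let $U\subset X$ be open. Following \cite{Honda}, we call a locally Lipschitz map $\Phi=(\phi_1,\ldots,\phi_k):U\to\R^k$ an \textit{isometric immersion} if
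\begin{equation}\label{eq:def}
\sum_{i=1}^k\di\phi_i\otimes\di\phi_i=g_X\quad\text{$\meas$-a.e. on $U$},
\end{equation}
and \textit{regular} if every $\phi_i$ has a Laplacian on $U$ which belongs to $L^\infty(U,\meas)$. When $U=X$ is compact and $\Delta\phi_i=-\lambda_i\phi_i$ for constants $\lambda_i$, the map is an \textit{eigenmap}.

The subject has been developed further since \cite{Honda}. Honda-Sire treated maps between $\RCD$ spaces in \cite{HS}. Huang proved in \cite{Huang} that a compact non-collapsed space with an isometrically immersing eigenmap is smooth. Honda-Zhang established an elliptic theory in bi-Lipschitz charts with bounded Laplacian in \cite{HZ}.

\subsection{Main results}
Our main result is a new proof of the following, which is \cite[Thm.1.1]{Honda}.

\begin{theorem}[Local bi-Lipschitz embedding]\label{thm:main}
Let $\Phi:U\to\R^k$ be a regular isometric immersion. Given $o\in U$ and $\epsilon\in(0,1)$, there is $r\in(0,1)$ such that:
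\begin{enumerate}
\item $(1+\epsilon)^{-1}\dist(x,y)\le|\Phi(x)-\Phi(y)|\le\dist(x,y)$ for all $x,y\in B_r(o)$.
\item $\dist_{\mathrm{GH}}(B_s(y),B_s(0_n))<\epsilon s$ for all $y\in B_r(o)$ and $s\in(0,r)$, where $B_s(0_n)\subset\R^n$.
\end{enumerate}
Moreover $U$ is a topological $n$-manifold without boundary.
\end{theorem}

The proof shows that $\Phi$, followed by an orthogonal projection, is a chart near $o$. These charts also give a direct route to the extension of Takahashi's theorem \cite{Takahashi} obtained in \cite[Thm.1.2]{Honda}, with an explicit formula for the measure.

\begin{theorem}[Eigenmaps]\label{thm:eigen}
Let $X$ be compact and let $\Phi:X\to\R^{k+1}$ be an eigenmap and an isometric immersion. Then, for some constant $c>0$,
\begin{equation}\label{eq:measure}
\meas=ce^{-W}\Haus^n,\qquad W:=\frac12\sum_i\lambda_i\phi_i^2.
\end{equation}
The function $|\Phi|$ is constant if and only if $\meas$ is a constant multiple of $\Haus^n$ and $(X,\dist,\Haus^n)$ is an $\RCD(K,n)$ space. In this case, regard $\Phi$ as a map into the sphere $\mathbb{S}^k(|\Phi|)$ with its intrinsic distance. Then:
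\begin{enumerate}
\item $\Phi$ is $1$-Lipschitz.
\item For any $\epsilon>0$, every point has a neighbourhood on which $\Phi$ is injective with $(1+\epsilon)$-Lipschitz inverse.
\item If $k=n$, then $\Phi$ is a locally isometric covering map. It is an isometry if $n\ge2$.
\end{enumerate}
\end{theorem}

The condition $n\ge2$ is not stated in \cite{Honda}, but it is necessary, as the eigenmap $s\mapsto(\cos s,\sin s)$ on $\R/4\pi\mathbb{Z}$ shows. We do not discuss the results of \cite{Honda} on almost isometric immersions.

\subsection{Outline of the proofs}
The proof of Theorem \ref{thm:main} in \cite{Honda} is a blow-up argument. It uses the compactness of the class of $\RCD$ spaces and the stability of Sobolev functions, Laplacians and tensors. The limit is identified by the Bochner inequality with Hessian term and the splitting theorem. The manifold structure then comes from the intrinsic Reifenberg theorem of \cite{CC}. We replace these tools by the reverse Poincar\'e inequality, cut-off functions and the Gaussian bounds, all on the given space. From the structure theory we take only the identity $|g_X|^2=n$, which links \eqref{eq:def} to the number $n$ in the statement.

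The model is the Euclidean heat kernel, for which $e^{|z-x|^2/4t}p_t(x,z)$ is independent of $x$. We prove that on $X$ the quantity
\begin{equation}\label{eq:model}
e^{|\Phi(z)-\Phi(x)|^2/4t}\,p_t(x,z),
\end{equation}
integrated in $z$ over a ball of radius $\sqrt t$, is almost independent of $x$ at scale $\sqrt t$. The reason is that the deficit in the reverse Poincar\'e inequality is a non-negative quadratic form which almost vanishes on each $\phi_i$. By the Cauchy-Schwarz inequality, $\phi_i$ is almost orthogonal to every bounded function for this form. This computes the derivative of the heat flow along $\nabla\phi_i$, and by \eqref{eq:def} there are no other directions. Since $p_t(x,z)$ decays like $e^{-\dist(x,z)^2/4t}$, the almost constancy of \eqref{eq:model} gives (1). The same quadratic form shows that $\langle\nabla\phi_i,\nabla\phi_j\rangle$ is continuous. A maximum principle then shows that a projection of $\Phi$ is an open map, which gives the remaining assertions.

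Let us indicate the origins of these ideas. The constancy of $\sum_i|\nabla\phi_i|^2$ is already used in \cite{Honda} to force equality, there in the Bochner inequality on the blow-up. Our Cauchy-Schwarz step is an approximate form of the classical fact that equality in the Cram\'er-Rao inequality characterizes exponential families \cite{Wijsman}. For smooth Ricci flows, Chow-Koirala \cite{CK} interpret the reverse Poincar\'e inequality as a Cram\'er-Rao inequality, and obtain splittings and splitting maps from equality and almost equality in the underlying Fisher information bound. Equality cases of related inequalities on $\RCD$ spaces are studied in \cite{ABS,Han}. Reading off the distance from the decay of the heat kernel goes back to Varadhan \cite{Varadhan}.

For Theorem \ref{thm:eigen} we mollify $e^W\meas$ and show that the result is almost constant, in the spirit of the constancy theorem for varifolds \cite{Simon}. This replaces the theorem on weakly non-collapsed spaces \cite{Honda20} used in \cite{Honda}.

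\subsection{Organization}
Section \ref{sec:prelim} lists the facts that we quote. Section \ref{sec:immersion} contains the whole proof of Theorem \ref{thm:main}. The application to eigenmaps is given in Section \ref{sec:eigen}.

\section{Preliminaries}\label{sec:prelim}
\subsection{$\RCD$ space}
We use the same definition as \cite{Honda}. Thus $(X,\dist)$ is complete and separable, $\meas$ has full support and volume growth at most $Ce^{Cr^2}$, and $H^{1,2}$ is a Hilbert space. Every $f\in H^{1,2}$ with $|\nabla f|\le1$ a.e. has a $1$-Lipschitz representative (the Sobolev-to-Lipschitz property). Finally,
\begin{equation}\label{eq:bochner}
\frac12\int_X|\nabla f|^2\Delta\psi\di\meas\ge\int_X\psi\Big(\frac{(\Delta f)^2}{N}+\langle\nabla\Delta f,\nabla f\rangle+K|\nabla f|^2\Big)\di\meas
\end{equation}
whenever $f,\psi\in D(\Delta)$, $\Delta f\in H^{1,2}$, $\psi\ge0$ and $\psi,\Delta\psi\in L^\infty$.

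Besides locality and the Leibniz and chain rules for $\nabla$ and $\Delta$, we use the following facts.
\begin{itemize}
\item $X$ is proper and geodesic, and $\meas(B_{2r}(x))\le C(K,N)\meas(B_r(x))$ for $r\le1$ \cite{Sturm}.
\item The tensor $g_X$ satisfies $\langle g_X,\di f_1\otimes\di f_2\rangle=\langle\nabla f_1,\nabla f_2\rangle$ and $|g_X|^2=n$ a.e. See \cite{BS} and \cite[Prop.3.2]{AHPT}.
\item Given a compact subset of an open set $V$, there is a Lipschitz \textit{cut-off function} $\eta:X\to[0,1]$ which equals $1$ on the compact set, has compact support in $V$, and belongs to $D(\Delta)$ with $\Delta\eta\in L^\infty$. See \cite[Lem.6.7]{AMS} and \cite[Lem.3.1]{MN}.
\end{itemize}

Put $\lip f(x):=\limsup_{y\to x}|f(y)-f(x)|/\dist(x,y)$. If $\lip f\le L$ at every point of a geodesic from $x$ to $y$, then $|f(x)-f(y)|\le L\dist(x,y)$. Note that geodesics between points of $B_r(o)$ stay in $B_{2r}(o)$. The Sobolev-to-Lipschitz property has the following well-known local form.

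\begin{lemma}\label{lem:lip}
Let $f$ be Lipschitz and let $\ell$ be continuous on an open set $V$. If $|\nabla f|\le\ell$ a.e. on $V$, then $\lip f\le\ell$ everywhere on $V$.
\end{lemma}
\begin{proof}
Let $x\in V$ and $L>\ell(x)$. Choose $B_\rho(x)\subset V$ on which $\ell\le L$, and put $\psi:=L(\rho-\dist(x,\cdot))_+$. By locality, $\max\{-\psi,\min\{f-f(x),\psi\}\}$ has gradient at most $L$ a.e. on $X$, so it is $L$-Lipschitz. It equals $f-f(x)$ near $x$.
\end{proof}

\subsection{Heat flow}
The heat flow is given by $h_tf(x)=\int_Xf(z)p_t(x,z)\di\meas(z)$, where the kernel $p_t$ is positive, continuous and symmetric, and $h_t1=1$. We always take $t\in(0,1]$ and put
\[
\tau:=2te^{-2|K|t}.
\]
The following dimension-free inequalities are proved in \cite[Cor.2.3]{AGS}. See \cite{BGL} for their classical form.

\begin{theorem}[Gradient estimate and reverse Poincar\'e inequality]
We have, $\meas$-a.e.,
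\begin{align}
|\nabla h_tf|^2&\le e^{-2Kt}h_t(|\nabla f|^2)&&\text{for }f\in H^{1,2},\label{eq:BE}\\
\tau|\nabla h_tf|^2&\le h_t(f^2)-(h_tf)^2&&\text{for }f\in L^2\cap L^\infty.\label{eq:RP}
\end{align}
\end{theorem}

In particular, for a bounded Borel function $f$ with bounded support,
\begin{equation}\label{eq:smoothing}
h_tf\text{ is Lipschitz with constant }\tau^{-1/2}\sup|f|.
\end{equation}
Suppose that, up to an additive constant, $u$ is a compactly supported Lipschitz function in $D(\Delta)$ with $\Delta u\in L^\infty$. Then
\begin{equation}\label{eq:duhamel}
h_tu-u=\int_0^th_s\Delta u\di s
\end{equation}
holds at every point, because both sides are continuous.

We also recall the following from \cite[Thm.1.1 and 1.2]{JLZ}.

\begin{theorem}[Gaussian bounds]
For any $\epsilon\in(0,1)$ there is $C_\epsilon=C(K,N,\epsilon)$ such that, for all $x,z\in X$ and $t\in(0,1]$,
\[
C_\epsilon^{-1}e^{-(1+\epsilon)^2\dist(x,z)^2/4t}\le\meas(B_{\sqrt t}(z))\,p_t(x,z)\le C_\epsilon e^{-(1-\epsilon)^2\dist(x,z)^2/4t}.
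\]
\end{theorem}

Let $E=B_{\sqrt t}(y)$. By doubling, $\meas(B_{\sqrt t}(z))$ is comparable to $\meas(E)$ for $z\in E$. Integrating over $E$ and enlarging $C_\epsilon$, we get $c_0=c_0(K,N)>0$ such that
\begin{equation}\label{eq:gauss}
h_t1_E(y)\ge c_0,\qquad h_t1_E(x)\le C_\epsilon e^{-(1-\epsilon)^2(A-1)^2/4}\quad\text{if }\dist(x,y)=A\sqrt t,\ A\ge1.
\end{equation}

\section{Isometric immersion}\label{sec:immersion}
Let $\Phi:U\to\R^k$ be a regular isometric immersion. Pairing \eqref{eq:def} with $\di f_1\otimes\di f_2$ and with $g_X$ gives, a.e. on $U$,
\begin{equation}\label{eq:frame}
\langle\nabla f_1,\nabla f_2\rangle=\sum_i\langle\nabla f_1,\nabla\phi_i\rangle\langle\nabla f_2,\nabla\phi_i\rangle,\qquad\sum_i|\nabla\phi_i|^2=n.
\end{equation}
Hence the symmetric matrix $G:=(\langle\nabla\phi_i,\nabla\phi_j\rangle)_{ij}$ satisfies $G^2=G$ and has trace $n$. It is therefore an orthogonal projection of rank $n$, and
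\begin{equation}\label{eq:linear}
|\nabla(v\cdot\Phi)|=|Gv|\le|v|\quad\text{for }v\in\R^k.
\end{equation}

Fix $o\in U$ and $R\in(0,1)$ with $B_{3R}(o)\subset U$, and put $B:=B_R(o)$. By \eqref{eq:linear} and Lemma \ref{lem:lip}, $\Phi$ is $1$-Lipschitz on $B_{R/2}(o)$. After multiplying by a cut-off function, we may assume that $\Phi$ is a compactly supported Lipschitz map on $X$ with bounded Laplacian, and that \eqref{eq:frame} holds on $B_{2R}(o)$. Constants denoted by $C$ may depend on $X$, $\Phi$, $o$ and $R$, and on nothing else. By \eqref{eq:duhamel} and \eqref{eq:smoothing},
\begin{equation}\label{eq:close}
|h_t\phi_i-\phi_i|\le Ct,\qquad|\nabla(h_t\phi_i-\phi_i)|\le C\sqrt t.
\end{equation}

\subsection{Almost equality in the reverse Poincar\'e inequality}
For bounded Borel functions with bounded support, define
\[
Q_t(f_1,f_2):=h_t(f_1f_2)-h_tf_1\,h_tf_2-\tau\langle\nabla h_tf_1,\nabla h_tf_2\rangle.
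\]
By \eqref{eq:RP} we have $Q_t(f,f)\ge0$ a.e. Applying this to $f_1+qf_2$ for all rational $q$ gives
\begin{equation}\label{eq:CS}
Q_t(f_1,f_2)^2\le Q_t(f_1,f_1)\,Q_t(f_2,f_2)\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{lem:deficit}
For every $i$ we have $Q_t(\phi_i,\phi_i)\le Ct^{3/2}$ a.e. on $B$.
\end{lemma}
\begin{proof}
Let $\eta$ be a cut-off function supported in $B_{2R}(o)$ with $\eta=1$ on $B$. Fix $x\in B$ and put $u:=|\Phi-\Phi(x)|^2$. By \eqref{eq:frame}, a.e. on $X$,
\[
\Delta u=2\sum_i|\nabla\phi_i|^2+2(\Phi-\Phi(x))\cdot\Delta\Phi\le2n+C(1-\eta)+C\sqrt u.
\]
Both $u$ and $1-\eta$ vanish at $x$ and have Laplacian bounded by $C$. So \eqref{eq:duhamel} gives $h_su(x)\le Cs$ and $h_s(1-\eta)(x)\le Cs$, and Jensen's inequality gives $h_s(\sqrt u)(x)\le C\sqrt s$. Using \eqref{eq:duhamel} again,
\[
\sum_i\big(h_t(\phi_i^2)-(h_t\phi_i)^2\big)(x)\le h_tu(x)\le\int_0^t(2n+C\sqrt s)\di s\le2nt+Ct^{3/2}.
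\]
On the other hand, \eqref{eq:frame} and \eqref{eq:close} give $\tau\sum_i|\nabla h_t\phi_i|^2\ge2nt-Ct^{3/2}$ a.e. on $B$. Thus the sum of the non-negative terms $Q_t(\phi_i,\phi_i)$ is at most $Ct^{3/2}$.
\end{proof}

\begin{corollary}\label{cor:cont}
$G$ has a continuous representative on $B$.
\end{corollary}
\begin{proof}
By \eqref{eq:CS} we have $|Q_t(\phi_i,\phi_j)|\le Ct^{3/2}$. With \eqref{eq:close}, this shows that the continuous function $\tau^{-1}(h_t(\phi_i\phi_j)-h_t\phi_i\,h_t\phi_j)$ is within $C\sqrt t$ of $G_{ij}$ a.e. on $B$. Since $\meas$ has full support, these functions converge uniformly on $B$ as $t\to0$.
\end{proof}

We use this representative from now on. It is an orthogonal projection of rank $n$ at every point of $B$.

\begin{corollary}[Derivative of the heat flow]\label{cor:derivative}
Let $f$ be a bounded Borel function with bounded support, and put
\[
V_f(x):=\int_X\frac{\Phi(z)-\Phi(x)}{2t}\,f(z)\,p_t(x,z)\di\meas(z)\in\R^k.
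\]
Then for every $x\in B$,
\[
\lip\big(h_tf-V_f(x)\cdot\Phi\big)(x)\le Ct^{-1/4}\sup|f|.
\]
\end{corollary}
\begin{proof}
Assume $|f|\le1$. Then $Q_t(f,f)\le1$, so \eqref{eq:CS} and Lemma \ref{lem:deficit} give $|Q_t(f,\phi_i)|\le Ct^{3/4}$ a.e. on $B$. Put $D:=(\langle\nabla h_tf,\nabla\phi_i\rangle)_i$. We have
\[
2t(V_f-D)_i=Q_t(f,\phi_i)+(h_t\phi_i-\phi_i)h_tf+\langle\nabla h_tf,\tau\nabla h_t\phi_i-2t\nabla\phi_i\rangle.
\]
The last two terms are bounded by $Ct$, by \eqref{eq:close} and \eqref{eq:smoothing}. Hence $|D-V_f|\le Ct^{-1/4}$ a.e. on $B$. For a fixed $v\in\R^k$, \eqref{eq:frame} and \eqref{eq:linear} give
\[
|\nabla(h_tf-v\cdot\Phi)|^2=|D|^2-2v\cdot D+|Gv|^2\le|D-v|^2.
\]
So $|\nabla(h_tf-v\cdot\Phi)|\le Ct^{-1/4}+|V_f-v|$ a.e. on $B$. As $V_f$ is continuous, we conclude by Lemma \ref{lem:lip} with $v=V_f(x)$.
\end{proof}

\subsection{Bi-Lipschitz estimate}
\begin{proposition}\label{prop:bilip}
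For any $\epsilon\in(0,1/2)$ there is $r\in(0,R/6)$ such that
\[
(1-2\epsilon)\dist(x,y)\le|\Phi(x)-\Phi(y)|\le\dist(x,y)\quad\text{for all }x,y\in B_r(o).
\]
\end{proposition}
\begin{proof}
Only the lower bound remains to be proved. With the constants of \eqref{eq:gauss}, fix $A>1$ so large that
\begin{equation}\label{eq:A}
C_\epsilon\exp\Big(\frac{((1-2\epsilon)A+1)^2-(1-\epsilon)^2(A-1)^2}{4}\Big)\le\frac{c_0}{2}.
\end{equation}
Let $r<R/6$, and suppose that the lower bound fails for some $x,y\in B_r(o)$. Define $t$ by $\dist(x,y)=A\sqrt t$, put $E:=B_{\sqrt t}(y)$, and let $\gamma$ be a geodesic from $x$ to $y$. Both $E$ and $\gamma$ lie in $B_{3r}(o)$, where $\Phi$ is $1$-Lipschitz. For $a\in\R^k$ and $w\in X$ put
\[
f_a:=1_E\,e^{|\Phi-a|^2/4t},\qquad H(w):=(h_tf_{\Phi(w)})(w)=\int_Ee^{|\Phi(z)-\Phi(w)|^2/4t}p_t(w,z)\di\meas(z).
\]
On $E$ we have $|\Phi-\Phi(x)|\le((1-2\epsilon)A+1)\sqrt t$. Therefore \eqref{eq:gauss} and \eqref{eq:A} give
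\begin{equation}\label{eq:gap}
H(y)\ge c_0,\qquad H(x)\le c_0/2.
\end{equation}

Now fix $w\in\gamma$ and write $f:=f_{\Phi(w)}$. Then $0\le f\le e^{(A+1)^2/4}\le e^{A^2}$. The gradient of $h_tf_a(w')$ with respect to $a$ is
\[
-\int_E\frac{\Phi(z)-a}{2t}\,f_a(z)\,p_t(w',z)\di\meas(z).
\]
It is jointly continuous in $(a,w')$ and equals $-V_f(w)$ at $(\Phi(w),w)$. Hence, as $w'\to w$,
\[
H(w')=h_tf(w')-V_f(w)\cdot(\Phi(w')-\Phi(w))+o(\dist(w,w')).
\]
By Corollary \ref{cor:derivative}, $\lip H(w)\le Ce^{A^2}t^{-1/4}$. Since $\gamma$ has length $A\sqrt t$ and $\sqrt t<2r$, we obtain
\[
|H(x)-H(y)|\le CAe^{A^2}t^{1/4}\le CAe^{A^2}\sqrt{2r}.
\]
The numbers $A$ and $C$ do not depend on $r$, $x$ or $y$, so this contradicts \eqref{eq:gap} when $r$ is small.
\end{proof}

\subsection{Charts}
After an orthogonal change of coordinates in $\R^k$, we may assume that $G(o)$ is the projection onto $\R^n\times\{0\}$. Write $\Phi=(F,F^\perp)$, where $F$ takes values in $\R^n$.

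\begin{proposition}\label{prop:chart}
For any $\epsilon\in(0,1/6)$ and all sufficiently small $r$, the set $F(B_r(o))$ is open in $\R^n$, and
\begin{equation}\label{eq:chart}
(1-3\epsilon)\dist(x,y)\le|F(x)-F(y)|\le\dist(x,y)\quad\text{for all }x,y\in B_r(o).
\end{equation}
\end{proposition}
\begin{proof}
Take $r$ so small that Proposition \ref{prop:bilip} applies and that $G-G(o)$ has operator norm at most $\epsilon$ on $B_{2r}(o)$. There $|Gv|\le\epsilon|v|$ for $v\perp\R^n$, so $F^\perp$ is $\epsilon$-Lipschitz on $B_r(o)$ by \eqref{eq:linear} and Lemma \ref{lem:lip}. This proves \eqref{eq:chart}.

For the openness we use the exponential barrier from Hopf's maximum principle. Let $\overline B_s(x)\subset B_r(o)$ and let $a\in\R^n$ satisfy $|a-F(x)|<s/4$. Suppose that $a\notin F(\overline B_s(x))$. Then $u:=|F-a|^2$ has a positive lower bound on $B_s(x)$. Moreover $\Delta u$ is bounded, and $|\nabla u|=2|G(F-a,0)|\ge\sqrt u$ a.e. on this ball. So, for large $\lambda$,
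\[
\Delta e^{-\lambda u}=e^{-\lambda u}\big(\lambda^2|\nabla u|^2-\lambda\Delta u\big)>0\quad\text{a.e. on }B_s(x).
\]
Consider the Lipschitz function $\zeta:=(e^{-\lambda u}-e^{-\lambda s^2/16})_+$ on $B_s(x)$. It is positive at $x$. It has compact support in $B_s(x)$, because on $\{\zeta>0\}$ we have
\[
\dist(x,\cdot)\le2|F-F(x)|\le s/2+2|a-F(x)|<s
\]
by \eqref{eq:chart}. Therefore
\[
0<\int_{B_s(x)}\zeta\,\Delta e^{-\lambda u}\di\meas=-\int_{B_s(x)}|\nabla\zeta|^2\di\meas\le0,
\]
which is absurd. Thus $F(B_r(o))$ contains $B_{s/4}(F(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\epsilon$ is arbitrary, Proposition \ref{prop:bilip} gives (1). By Proposition \ref{prop:chart}, $F$ maps $B_r(o)$ homeomorphically onto an open subset of $\R^n$. So $U$ is a topological $n$-manifold without boundary.

For (2), choose $r_0<r/2$ with $B_{2r_0}(F(o))\subset F(B_r(o))$. For $y\in B_{r_0}(o)$ and $s<r_0$, \eqref{eq:chart} gives
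\begin{equation}\label{eq:balls}
B_{(1-3\epsilon)s}(F(y))\subset F(B_s(y))\subset B_s(F(y)),
\end{equation}
and shows that $F$ changes distances in $B_s(y)$ by at most $6\epsilon s$. Hence $\dist_{\mathrm{GH}}(B_s(y),B_s(0_n))\le12\epsilon s$. Replacing $\epsilon$ by $\epsilon/13$ proves (2).
\end{proof}

\section{Isometric immersion via eigenmap}\label{sec:eigen}
Let $X$, $\Phi$ and $W$ be as in Theorem \ref{thm:eigen}. Since $\Phi$ is bounded, it is regular. So Section \ref{sec:immersion} applies at every point, and $G$ is continuous on $X$. We have
\begin{equation}\label{eq:W}
\nabla W=-\sum_i\Delta\phi_i\,\nabla\phi_i,\qquad\Delta|\Phi|^2=2n-4W.
\end{equation}
The first lemma is a heat flow version of an observation of Huang \cite{Huang}.

\begin{lemma}\label{lem:Glip}
$G$ is Lipschitz.
\end{lemma}
\begin{proof}
Since $h_t\phi_i=e^{-\lambda_it}\phi_i$, applying \eqref{eq:BE} to the functions $v\cdot\Phi$ gives $h_tG-G\ge-CtI$ as symmetric matrices. The left side has trace zero, so $|h_tG-G|\le Ct$. By \eqref{eq:smoothing}, $h_{2t}G-h_tG$ is $C\sqrt t$-Lipschitz. Summing over $t=2^{-j}$, $j\ge1$, shows that $h_1G-G$ is Lipschitz, and hence so is $G$.
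\end{proof}

\begin{lemma}\label{lem:measure}
The measure $\mu:=e^W\meas$ is a constant multiple of $\Haus^n$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:main} and compactness, there is $\rho\in(0,1)$ such that $\dist(x,z)/2\le|\Phi(x)-\Phi(z)|\le\dist(x,z)$ whenever $\dist(x,z)<\rho$. For $r<\rho/4$ put
\[
\kappa_r(x,z):=1_{\{\dist(x,z)<\rho\}}\big(r^2-|\Phi(z)-\Phi(x)|^2\big)_+^2,\qquad\Theta_r(x):=\int_X\kappa_r(x,z)\di\mu(z).
\]
The kernel $\kappa_r$ vanishes when $\dist(x,z)\ge2r$, and it is Lipschitz. By doubling, $\Theta_r(x)\ge C^{-1}r^4\meas(B_{2r}(x))$.

Fix $x$, and put $\kappa:=\kappa_r(x,\cdot)$, $\xi:=4\sqrt\kappa\,(\Phi-\Phi(x))$ and $v:=\int_X\xi\di\mu$. Near $x$, the function $\Theta_r$ is the composition of $\Phi$ with the $C^1$ function $a\mapsto\int_{B_{3r}(x)}(r^2-|\Phi-a|^2)_+^2\di\mu$, whose gradient at $\Phi(x)$ is $v$. So $\lip\Theta_r(x)\le|G(x)v|$ by \eqref{eq:linear} and Lemma \ref{lem:lip}.

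We have $\nabla\kappa=-\sum_i\xi_i\nabla\phi_i$. Testing $\Delta\Phi$ against $\kappa e^W$ and using \eqref{eq:W}, we get $\int_XG\xi\di\mu=\int_X\kappa(I-G)\Delta\Phi\di\mu$. As $I-G$ is a projection, it follows that
\[
G(x)v=\int_X\big[G(x)(I-G)\big]\big[(I-G)(\xi+\kappa\Delta\Phi)\big]\di\mu.
\]
Let $z\in B_{2r}(x)$. By Lemma \ref{lem:Glip}, the first bracket is bounded by $Cr$ at $z$. For a unit vector $\nu\in\ker G(z)$, we have $\lip(\nu\cdot\Phi)\le|G\nu|\le Cr$ along a geodesic from $z$ to $x$. Hence $|(I-G(z))(\Phi(z)-\Phi(x))|\le Cr^2$, and the second bracket is bounded by $Cr^4$. We conclude that
\[
\lip\Theta_r(x)\le Cr^5\meas(B_{2r}(x))\le Cr\,\Theta_r(x).
\]
Thus $\log\Theta_r$ is $Cr$-Lipschitz, and $\max\Theta_r/\min\Theta_r\to1$ as $r\to0$.

For each $\epsilon$, finitely many charts of Proposition \ref{prop:chart} cover $X$. So $0<\Haus^n(X)<\infty$, and Proposition \ref{prop:bilip}, \eqref{eq:chart} and \eqref{eq:balls} give
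\[
r^{-n-4}\int_X\kappa_r(x,z)\di\Haus^n(x)\to c_n:=\int_{\R^n}(1-|a|^2)_+^2\di a
\]
as $r\to0$, uniformly in $z$. By Fubini's theorem, $r^{-n-4}\int_Xf\Theta_r\di\Haus^n\to c_n\int_Xf\di\mu$ for every continuous $f$. Dividing by the same relation for $f=1$ yields $\Haus^n/\Haus^n(X)=\mu/\mu(X)$.
\end{proof}

The next lemma is the only place where the Hessian appears. Call a Lipschitz function $f\in D(\Delta)$ with $\Delta f\in H^{1,2}$ a \textit{test function}. We quote the following from \cite{Savare} and \cite[Thm.3.3.8]{Gigli}. For test functions $f$ and $\phi$, we have $\langle\nabla f,\nabla\phi\rangle\in H^{1,2}$, the $L^2$-tensor $\Hess_f$ satisfies
\begin{equation}\label{eq:hess}
\langle\Hess_f,\di\phi\otimes\di\phi\rangle=\langle\nabla\phi,\nabla\langle\nabla f,\nabla\phi\rangle\rangle-\tfrac12\langle\nabla f,\nabla|\nabla\phi|^2\rangle,
\end{equation}
and \eqref{eq:bochner} holds with $|\Hess_f|^2$ in place of $(\Delta f)^2/N$.

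\begin{lemma}\label{lem:dimension}
If $W$ is constant, then $(X,\dist,\meas)$ is an $\RCD(K,n)$ space.
\end{lemma}
\begin{proof}
Let $f$ be a test function. Take the divergence of $\nabla f=\sum_i\langle\nabla f,\nabla\phi_i\rangle\nabla\phi_i$. By \eqref{eq:hess}, \eqref{eq:frame} and \eqref{eq:W}, the result is
\[
\Delta f=\langle\Hess_f,g_X\rangle-\langle\nabla W,\nabla f\rangle=\langle\Hess_f,g_X\rangle.
\]
So $(\Delta f)^2\le n|\Hess_f|^2$, and \eqref{eq:bochner} holds for $f$ with $N=n$. For a general $f\in D(\Delta)$ with $\Delta f\in H^{1,2}$, apply this to $h_tf$ and let $t\to0$. Here $h_tf$ is a test function by \eqref{eq:smoothing}, since $p_{t/2}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Lemma \ref{lem:measure} is \eqref{eq:measure}. On a compact space, a function with constant Laplacian is constant. So, by \eqref{eq:W}, $|\Phi|$ is constant if and only if $W$ is. The stated equivalence now follows from \eqref{eq:measure} and Lemma \ref{lem:dimension}.

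Assume that $|\Phi|$ is constant. By Theorem \ref{thm:main}, $\Phi$ does not increase the length of curves, which gives (1). The same theorem gives (2), because the spherical distance is at least the Euclidean one.

Finally let $k=n$. By invariance of domain, $\Phi$ is a local homeomorphism into the sphere, and it is a covering map because $X$ is compact. By (2), its local inverses do not increase length. Together with (1), this shows that $\Phi$ is a local isometry. If $n\ge2$, the sphere is simply connected, so $\Phi$ is bijective. A bijective local isometry between geodesic spaces is an isometry.
\end{proof}

\end{document}
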